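\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\divider}[1]{\medskip\noindent$\bullet\quad${\bf #1}\par\smallskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Orbital stability by completing a square]
{Orbital stability for the 1D cubic NLS below the energy norm
by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the ground state of the focusing cubic NLS on $\R$
is orbitally stable in $H^s$ for $0\le s\le 1$, and that the $H^s$ norm of every
solution stays bounded. This contains the polynomial bounds of Colliander, Keel,
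Staffilani, Takaoka and Tao, with the powers of time removed. The uniform bounds
are known from work of Koch and Tataru; what is offered here is an elementary
argument. We show that an explicit conserved quantity, built from a scalar
Riccati equation, is a perfect square, and that it is comparable to the squared
distance to the ground states.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global behaviour of the one-dimensional focusing cubic
nonlinear Schr\"odinger equation\footnote{The function $\sqrt2\,u$ solves the
equation in the normalization of \cite{ckstt}. The change affects only
constants.}
\begin{equation}\label{nls}
iu_t+u_{xx}=-2|u|^2u;\qquad u(x,0)=u_0(x),
\end{equation}
with complex-valued data $u_0\in H^s(\R)$, $0\le s\le1$.

We take for granted the standard Cauchy theory \cite{tsutsumi}, \cite{caz}: each
$u_0\in L^2$ gives a unique global solution
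$u\in C(\R;L^2)\cap L^8_{t,\mathrm{loc}}L^4_x$; the mass $\|u(t)\|_2^2$ is
conserved; $u(t)$ depends continuously on $u_0$ in $L^2$; and if $u_0\in H^2$
then $u\in C(\R;H^2)\cap C^1(\R;L^2)$. No other result will be quoted in the
proofs.

Conservation of the mass and of the Hamiltonian
\[
H(u):=\int |u_x|^2-|u|^4\,dx
\]
keeps the $L^2$ and $H^1$ norms bounded. For $0<s<1$, Colliander, Keel,
Staffilani, Takaoka and Tao \cite[Theorem 1.1]{ckstt} proved that
$\|u(t)\|_{H^s}\le C(\|u_0\|_{H^s})(1+|t|)^{2s+}$. Our first result contains
this estimate. All implied constants in this paper are absolute.

\begin{theorem}\label{bounded}
If $0\le s\le1$ and $u_0\in H^s$, then for every $t\in\R$
\[
\|u(t)\|_{H^s}\lesssim\|u_0\|_{H^s}+\|u_0\|_2^{1+2s}.
\]
\end{theorem}

We turn to the ground state $Q(x):=\sech x$, which has mass $2$ and satisfies
\begin{equation}\label{Q-eq}
Q_{xx}+2|Q|^2Q=Q.
\end{equation}
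Its orbit under phase rotations and translations is the ground state cylinder
\[
\Sigma:=\{e^{i\theta}Q(\cdot-x_0):\theta,x_0\in\R\}.
\]
Weinstein \cite{wein} proved that $\Sigma$ is stable in $H^1$, using a Lyapunov
functional made from the mass and the Hamiltonian. The main theorem of
\cite{ckstt}, their Theorem 1.2, is a partial extension to $0\le s<1$: if
$\sigma:=\dist_{H^s}(u_0,\Sigma)$ is small, then
\[
\dist_{H^s}(u(t),\Sigma)\lesssim t^{1-s+}\sigma
\quad\text{for}\quad 1\le t\ll\sigma^{-1/(1-s+)}.
\]
Our second result is this estimate without the factor $t^{1-s+}$ and without
the restriction on $t$.

\begin{theorem}\label{stable}
There is an absolute constant $\sigma_0>0$ such that if $0\le s\le1$ and
$\dist_{H^s}(u_0,\Sigma)\le\sigma_0$, then for every $t\in\R$
\begin{equation}\label{stab}
\dist_{H^s}(u(t),\Sigma)\lesssim\dist_{H^s}(u_0,\Sigma).
\end{equation}
\end{theorem}

Both theorems follow by scaling from one statement, in which the mass is fixed
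and nothing is assumed to be small.

\begin{theorem}\label{main}
If $0\le s\le1$, $u_0\in H^s$ and $\|u_0\|_2^2=2$, then \eqref{stab} holds for
every $t\in\R$.
\end{theorem}

Bounds that are uniform in time are already in the literature. For those of
Theorem \ref{bounded}, see Koch and Tataru \cite{kt:energies} and Killip,
Vi\c{s}an and Zhang \cite{kvz}. Mizumachi and Pelinovsky \cite{mp} proved
stability of the soliton in $L^2$. Koch and Tataru \cite{kt:multi} proved
stability of solitons and multisolitons in $H^s$ for all $s>-1/2$, which in
particular gives \eqref{stab} for each fixed $s$. These two stability proofs
locate the eigenvalues of the perturbed Lax operator, remove the solitons by a
B\"acklund transformation, bound the remaining solution, and restore the
solitons. This requires estimates for the transformation in both directions
and, when $s\ne0$, a separate construction of conserved $H^s$ energies. In
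return it locates the soliton at time $t$, which we do not attempt.

The proof below uses no spectral theory, B\"acklund maps, trace formulae or
compactness. Nor does it use the $X^{s,b}$ estimates, modulation equations or
Weinstein's coercivity theorem on which \cite{ckstt} relies. It does use
integrability, through one conservation law which we check by hand. Unlike the
$I$-method, it is therefore tied to the cubic nonlinearity.

The model for the argument is the Bogomol'nyi-type identity (see \cite{oh-rim})
\begin{equation}\label{bogomolny}
H(u)+\tfrac1{12}\|u\|_2^6=\int|u_x+mu|^2\,dx,\qquad
m(x):=\tfrac12\int\sgn(x-z)|u(z)|^2\,dz,
\end{equation}
valid for $u\in H^1$. We find an analogue for $u\in L^2$. For large $N$, let
$r$ be the small solution of $r'+Nr=u+\bar ur^2$, and set
\[
E_N(u):=\|u\|_2^2-2N\tanh\Bigl(\tfrac12\Re\int\bar ur\,dx\Bigr).
\]
This quantity is exactly conserved, and $N^2E_N$ takes the place of the almost
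conserved functional of \cite{ckstt}.\footnote{Formally, $N^2E_N(u)$ tends to
the left side of \eqref{bogomolny} as $N\to\infty$. Also $\Re\int\bar ur$ is the
logarithm of the modulus of the transmission coefficient at $iN/2$. Neither fact
is needed.} The main point is the identity \eqref{square}, which writes $E_N$ as
the integral of a square. After that, coercivity follows from two first-order
linear ODEs, solved by an integrating factor.

Several ingredients are borrowed. The Riccati equation and its conservation law
are classical \cite{zs}, \cite{wsk}; the time evolution \eqref{r-t} appears in
\cite[(9)]{mp}. The expression that we square resembles the B\"acklund formula
\cite[(10)]{mp}, but has a variable coefficient. Lyapunov functionals made from
the transmission coefficient appear in \cite{kt:multi} and, for KdV, in
\cite{kv}. The recovery of $H^s$ norms by integrating in the spectral parameter
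is from \cite{kt:energies}, \cite{kvz}. Completing a square with a Riccati
solution is also the mechanism of the commutation proof of sharp Lieb--Thirring
inequalities \cite{bl}. We have not found the identity \eqref{square}, or the
resulting proof of coercivity, elsewhere.

\section{Notation}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with $C$ an absolute constant,
and $A\sim B$ if $A\lesssim B\lesssim A$. A prime denotes $\partial_x$. The
Fourier transform is unitary, $\langle\xi\rangle:=(1+\xi^2)^{1/2}$, and
$\|f\|_{H^s}:=\|\langle\xi\rangle^s\hat f\|_2$.

Throughout, $N\ge N_0$, where $N_0$ is a large absolute constant. Let
$J:=(N+\partial_x)^{-1}$, which is convolution with $e^{-Nx}1_{x>0}$. By Young's
inequality,
\begin{equation}\label{J}
\|Jf\|_\infty\le N^{-1/2}\|f\|_2,\qquad \|Jf\|_2\le N^{-1}\|f\|_2.
\end{equation}
We measure distances in the norm
\[
\|f\|_{(N)}:=\|Jf\|_{H^1}
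=\Bigl(\int\frac{1+\xi^2}{N^2+\xi^2}\,|\hat f(\xi)|^2\,d\xi\Bigr)^{1/2},
\]
which obeys
\begin{equation}\label{norms}
N^{-1}\|f\|_2\le\|f\|_{(N)}\le\min\bigl(\|f\|_2,\;N^{-1}\|f\|_{H^1}\bigr).
\end{equation}

The difference $W$ of two elements of $\Sigma$ satisfies $|W''|\lesssim|W|$, by
\eqref{Q-eq}. Integrating $W''\overline W$ by parts gives
\begin{equation}\label{cylinder}
\|Q_1-Q_2\|_{H^1}\lesssim\|Q_1-Q_2\|_2\qquad\text{for }Q_1,Q_2\in\Sigma.
\end{equation}

Finally, we record a linear estimate.

\begin{lemma}\label{ode}
Let $\beta$ be real and continuous, with $\beta(x)\ge\tanh x$ for $x\ge0$ and
$\beta(x)\le\tanh x$ for $x\le0$. If $f$ is locally absolutely continuous and
$f'+\beta f=F$, then
\[
\|f\|_p\lesssim|f(0)|+\|F\|_p\qquad\text{for }p=2,\infty.
\]
\end{lemma}

\begin{proof}
For $0\le z\le x$ we have
$\exp(-\int_z^x\beta)\le\cosh z/\cosh x\le2e^{-(x-z)}$. The integrating factor
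formula therefore gives
\[
|f(x)|\le2e^{-|x|}|f(0)|+2\int e^{-|x-z|}|F(z)|\,dz
\]
for $x\ge0$, and by reflection for $x\le0$. Now apply Young's inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first define the functional and state its two properties, then deduce the
theorem, and then prove the two properties.

\divider{Step 0. The Riccati variable and the functional $E_N$.}

Let $\|u\|_2<2$. By \eqref{J}, the map $r\mapsto J(u+\bar ur^2)$ sends the ball
$\{\|r\|_\infty\le1/2\}$ of $L^\infty$ into its interior, with Lipschitz
constant at most $2N^{-1/2}$. Its fixed point $r=r[u]$ is the unique $H^1$
solution of
\begin{equation}\label{riccati}
r'+Nr=u+\bar ur^2
\end{equation}
with $\|r\|_\infty\le1/2$. Using \eqref{J} again,
\begin{equation}\label{r-bounds}
\|r\|_\infty\lesssim N^{-1/2},\qquad\|r\|_2\lesssim N^{-1}.
\end{equation}
By the implicit function theorem, $u\mapsto r[u]$ is $C^1$ (in the real sense)
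from this ball of $L^2$ to $L^\infty$, and hence to $H^1$, since
$r=J(u+\bar ur^2)$. Rotating or translating $u$ has the same effect on $r$.
Define
\begin{equation}\label{E-def}
E_N(u):=\|u\|_2^2-2N\tanh\Bigl(\tfrac12\Re\int\bar u\,r[u]\,dx\Bigr).
\end{equation}

\begin{lemma}[Conservation]\label{conserve}
If $u$ solves \eqref{nls} and $\|u_0\|_2<2$, then $E_N(u(t))=E_N(u_0)$ for all
$t$.
\end{lemma}

\begin{lemma}[Coercivity]\label{coercive}
Let $u\in L^2$ with $\|u\|_2^2=2$. Then $E_N(u)\ge0$, and
\begin{align}
E_N(u)^{1/2}&\lesssim\|u-\tilde Q\|_{(N)}
 &&\text{for every }\tilde Q\in\Sigma,\label{upper}\\
\|u-\tilde Q\|_{(N)}&\lesssim E_N(u)^{1/2}
 &&\text{for some }\tilde Q\in\Sigma.\label{lower}
\end{align}
\end{lemma}

\divider{Step 1. The two lemmas imply Theorem \ref{main}.}

Fix $t\in\R$ and $\tilde Q\in\Sigma$, and put $w_0:=u_0-\tilde Q$. For each
$N\ge N_0$, the lemmas provide $Q_N\in\Sigma$ with
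\begin{equation}\label{each-N}
\|u(t)-Q_N\|_{(N)}\lesssim E_N(u(t))^{1/2}=E_N(u_0)^{1/2}\lesssim\|w_0\|_{(N)}.
\end{equation}
Let $Q_*:=Q_{N_0}$ and $w_1:=u(t)-Q_*$. Taking $N=N_0$ and using \eqref{norms},
we get $\|w_1\|_2\lesssim\|w_0\|_2$.

The ground state $Q_*$ in fact serves for every $N$. Indeed, by \eqref{norms},
\eqref{cylinder} and \eqref{each-N},
\[
\|Q_N-Q_*\|_{(N)}\lesssim N^{-1}\|Q_N-Q_*\|_2
\le N^{-1}\|u(t)-Q_N\|_2+N^{-1}\|w_1\|_2\lesssim\|w_0\|_{(N)}.
\]
Thus $\|w_1\|_{(N)}\lesssim\|w_0\|_{(N)}$ for all $N\ge N_0$. Given $\mu>0$,
choose $N=\max(\mu,N_0)$. Then $N^2+\xi^2\sim\mu^2+\langle\xi\rangle^2$, and so
\begin{equation}\label{weights}
\int\frac{\langle\xi\rangle^2}{\mu^2+\langle\xi\rangle^2}|\hat w_1|^2\,d\xi
\lesssim
\int\frac{\langle\xi\rangle^2}{\mu^2+\langle\xi\rangle^2}|\hat w_0|^2\,d\xi.
\end{equation}
For $0<s<1$, a change of variables shows that
\[
\int_0^\infty\frac{\langle\xi\rangle^2}{\mu^2+\langle\xi\rangle^2}\,
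\mu^{2s-1}\,d\mu=c_s\langle\xi\rangle^{2s}
\]
with $0<c_s<\infty$. Integrating \eqref{weights} against $\mu^{2s-1}\,d\mu$ and
cancelling $c_s$, we obtain $\|w_1\|_{H^s}\lesssim\|w_0\|_{H^s}$. We have already
proved this for $s=0$. For $s=1$, multiply \eqref{weights} by $\mu^2$ and let
$\mu\to\infty$. Taking the infimum over $\tilde Q$ gives \eqref{stab}.

\divider{Step 2. Proof of Lemma \ref{conserve}.}

It suffices to show that $\int\bar ur\,dx$ is conserved. This quantity is
continuous in $u\in L^2$, so by approximation we may assume $u_0\in H^2$. Then
$r\in C^1(\R;H^1)$, and differentiating \eqref{riccati} in time gives
\[
\mathcal Lr_t=u_t+\bar u_tr^2,\qquad\mathcal L:=\partial_x+N-2\bar ur.
\]
The operator $\mathcal L$ is injective on $H^1$: if $\mathcal Lf=0$ then
$f=J(2\bar urf)$, so $\|f\|_\infty\le2N^{-1/2}\|f\|_\infty$. Put
\[
a:=u_x-Nu,\qquad b:=N^2+2|u|^2,\qquad c:=-\bar u_x-N\bar u.
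\]
From these definitions and \eqref{nls},
\begin{equation}\label{abc}
a_x+Na+ub=-iu_t,\qquad b_x+2uc-2\bar ua=0,\qquad c_x-Nc-\bar ub=-i\bar u_t.
\end{equation}
Expand $\mathcal L(a+br+cr^2)$, using \eqref{riccati} to eliminate $r_x$. The
terms in $r^3$ cancel, and the coefficients of $1$, $r$, $r^2$ are the three
left sides in \eqref{abc}. Hence
$\mathcal L(a+br+cr^2)=-i\mathcal Lr_t$, and by injectivity
\begin{equation}\label{r-t}
r_t=i(a+br+cr^2).
\end{equation}
Since $(|u|^2)_x+cu=\bar ua$, we deduce from \eqref{riccati}, \eqref{abc} and
\eqref{r-t} that
\[
(|u|^2+cr)_x=\bar ua+(c_x-Nc)r+\bar ucr^2
=\bar u(a+br+cr^2)-i\bar u_tr=-i(\bar ur)_t.
\]
As $|u|^2+cr\in W^{1,1}(\R)$, integration in $x$ proves the lemma.

\divider{Step 3. Completing the square.}

We now begin the proof of Lemma \ref{coercive}. Time plays no further role, and
$\|u\|_2^2=2$. Define
\begin{equation}\label{yg}
y:=\frac{|r|^2}{1+|r|^2},\qquad
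g(x):=N\tanh\Bigl(\frac N2\int\sgn(x-z)\,y(z)\,dz\Bigr).
\end{equation}
The function $g$ is the analogue of $m$ in \eqref{bogomolny}. It is
nondecreasing, and
\begin{equation}\label{g-ode}
g'=(N^2-g^2)\,y.
\end{equation}
From \eqref{riccati} we have $(|r|^2)'=2(1+|r|^2)\Re(\bar ur)-2N|r|^2$, that is,
\begin{equation}\label{y-ode}
\frac{y'}{1-y}=2\Re(\bar ur)-2Ny.
\end{equation}
The left side is $-(\log(1-y))'$, and $y\to0$ at $\pm\infty$ because $r\in H^1$.
Therefore $\Re\int\bar ur=N\int y$, and
\[
g(\pm\infty)=\pm\gamma,\qquad
\gamma:=N\tanh\Bigl(\tfrac12\Re\int\bar ur\,dx\Bigr).
\]
Here $\gamma>0$, since $u\ne0$ forces $r\ne0$. Now set
\begin{equation}\label{v-def}
v:=u-(N-g)(1-y)\,r.
\end{equation}
Using $(1-y)|r|^2=y$, then \eqref{y-ode}, then \eqref{g-ode}, we compute
\begin{align*}
|v|^2&=|u|^2-2(N-g)(1-y)\Re(\bar ur)+(N-g)^2y(1-y)\\
&=|u|^2-(N-g)y'-(N^2-g^2)y(1-y)\\
&=|u|^2-\bigl(g+(N-g)y\bigr)'.
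\end{align*}
Integrating, we arrive at
\begin{equation}\label{square}
\int|v|^2\,dx=\|u\|_2^2-2\gamma=E_N(u).
\end{equation}
In particular $E_N(u)\ge0$. Writing $\delta:=\|v\|_2=E_N(u)^{1/2}$, we have
\begin{equation}\label{gamma}
|g|\le\gamma=1-\tfrac12\delta^2\le1,\qquad\delta\le\sqrt2.
\end{equation}

Finally, substitute \eqref{v-def} into \eqref{riccati}. Since
$(1-y)(r+\bar rr^2)=r$, the result is a Riccati equation of the same form, with
$(g,v)$ in place of $(N,u)$:
\begin{equation}\label{riccati-2}
r'+gr=v+\bar vr^2.
\end{equation}
Because $|r|\le1/2$, this implies
\begin{equation}\label{defect}
\|r'+gr\|_2\sim\delta.
\end{equation}

\divider{Step 4. Comparison with a ground state; proof of \eqref{upper}.}

Let $\tilde Q=e^{i\theta}Q(\cdot-x_1)\in\Sigma$, and let $R,Y,G$ be the
functions $r,y,g$ associated with $\tilde Q$. We claim that
\begin{equation}\label{RG}
R=\frac{e^{i\theta}\sech(x-x_0)}{\sqrt{N^2-1}},\qquad G=\tanh(x-x_0),
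\qquad\text{where }x_0:=x_1+\artanh\frac1N.
\end{equation}
By symmetry we may take $\theta=x_1=0$. The formula for $R$ then reads $R=1/D$
with $D:=N\cosh x-\sinh x$. For this function \eqref{riccati} becomes
$ND-D'=(1+D^2)\sech x$, and both sides equal $(N^2+1)\cosh x-2N\sinh x$. Next,
with $T:=\tanh(x-x_0)$, we have $Y=T'/(N^2-T^2)$, so that
$NY=(\artanh(T/N))'$. As $T(\pm\infty)=\pm1$, it follows that
$\frac N2\int\sgn(x-z)Y(z)\,dz=\artanh(T/N)$, that is, $G=T$. This proves
\eqref{RG}. Note that $R'+GR=0$.

Subtracting the fixed point equations for $r$ and $R$ gives
\[
r-R=J(u-\tilde Q)
+J\bigl(\overline{(u-\tilde Q)}\,R^2+\bar u\,(r+R)(r-R)\bigr).
\]
By \eqref{norms}, \eqref{r-bounds}, \eqref{RG} and the embedding
$H^1\subset L^\infty$, the last term has $H^1$ norm
\[
\lesssim N^{-2}\|u-\tilde Q\|_2+N^{-1/2}\|r-R\|_\infty
\lesssim N^{-1}\|u-\tilde Q\|_{(N)}+N^{-1/2}\|r-R\|_{H^1}.
\]
Since $N_0$ is large, we conclude that
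\begin{equation}\label{bilip}
\|r-R\|_{H^1}\sim\|u-\tilde Q\|_{(N)}.
\end{equation}

Now $\tanh$ is $1$-Lipschitz and $|y-Y|\le(|r|+|R|)\,|r-R|$, so \eqref{yg} and
\eqref{r-bounds} yield
\[
\|g-G\|_\infty\le\tfrac12N^2\|y-Y\|_1\lesssim N\|r-R\|_2.
\]
Using \eqref{defect}, $R'+GR=0$, $|g|\le1$ and $\|R\|_2\lesssim N^{-1}$, we get
\[
\delta\sim\bigl\|(r-R)'+g(r-R)+(g-G)R\bigr\|_2\lesssim\|r-R\|_{H^1}.
\]
Together with \eqref{bilip}, this is \eqref{upper}.

\divider{Step 5. Proof of \eqref{lower}.}

Since $g(\pm\infty)=\pm\gamma$ with $\gamma>0$, the function $g$ has a zero.
After translating and rotating $u$, we may assume that $g(0)=0$ and $r(0)\ge0$.
Let $\tilde Q\in\Sigma$ be the ground state for which $\theta=x_0=0$ in
\eqref{RG}. Thus $G=\tanh x$, $R(0)\ge1/N$ and $Y(0)=N^{-2}$. By \eqref{bilip},
it is enough to prove that $\|r-R\|_{H^1}\lesssim\delta$.

We first compare $g$ with $G$. By \eqref{g-ode}, the function
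\[
P:=N^2-g^2-g'=(N^2-g^2)(1-y)
\]
satisfies $0<P\le N^2$ and $P(+\infty)=N^2-\gamma^2$. The computation that gave
\eqref{y-ode}, applied to \eqref{riccati-2}, gives
$y'/(1-y)=2\Re(\bar vr)-2gy$. Hence
\[
\frac{P'}P=-2gy-\frac{y'}{1-y}=-2\Re(\bar vr),
\]
and so $\|P'\|_1\le2N^2\|v\|_2\|r\|_2\lesssim N\delta$. Also
$\gamma^2=1+O(\delta)$ by \eqref{gamma}. It follows that
\begin{equation}\label{first-integral}
g'+g^2=1+O(N\delta)
\end{equation}
uniformly on $\R$. Since $G'+G^2=1$, we have
\[
(g-G)'+(g+G)(g-G)=O(N\delta),\qquad(g-G)(0)=0.
\]
As $g$ is nondecreasing and vanishes at $0$, Lemma \ref{ode} applies with
$\beta=g+G$, and
\begin{equation}\label{g-close}
\|g-G\|_\infty\lesssim N\delta.
\end{equation}

Now let $w:=r-R$. Then
\[
w'+Gw=F:=(r'+gr)-(g-G)r,
\]
and $\|F\|_2\lesssim\delta$ by \eqref{defect}, \eqref{g-close} and
\eqref{r-bounds}. To estimate $w(0)$, evaluate \eqref{g-ode} and
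\eqref{first-integral} at $x=0$. This gives $N^2y(0)=1+O(N\delta)$, or
$y(0)-Y(0)=O(\delta/N)$. Since $|r|^2=y/(1-y)$, $R^2=Y/(1-Y)$ and
$0\le y,Y\le1/5$, we obtain
\[
|w(0)|=\frac{|r(0)^2-R(0)^2|}{r(0)+R(0)}\lesssim\frac{\delta/N}{1/N}=\delta.
\]
Lemma \ref{ode} with $\beta=G$ now gives $\|w\|_2\lesssim\delta$, and then
$\|w'\|_2\le\|w\|_2+\|F\|_2\lesssim\delta$. This proves \eqref{lower}, and with
it Lemma \ref{coercive} and Theorem \ref{main}.

\section{Proof of Theorems \ref{bounded} and \ref{stable}}

It remains to normalize the mass. We may assume $u_0\ne0$. Write
$S_\lambda f(x):=\lambda f(\lambda x)$, and set
\[
\lambda:=2/\|u_0\|_2^2,\qquad U(\lambda^{-2}t):=S_\lambda u(t).
\]
Then $U$ is a solution of \eqref{nls} of mass $2$, to which Theorem \ref{main}
applies.

\divider{Step 1. Proof of Theorem \ref{bounded}.}

The cylinder $\Sigma$ is bounded in $H^1$, so Theorem \ref{main} gives, for
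all $\tau\in\R$,
\[
\|U(\tau)\|_{\dot H^s}\lesssim1+\|U(0)\|_{H^s}\lesssim1+\|U(0)\|_{\dot H^s}.
\]
Since $\|S_\lambda f\|_{\dot H^s}=\lambda^{s+1/2}\|f\|_{\dot H^s}$, this becomes
\[
\|u(t)\|_{\dot H^s}\lesssim\|u_0\|_2^{1+2s}+\|u_0\|_{\dot H^s}.
\]
Conservation of mass completes the proof.

\divider{Step 2. Proof of Theorem \ref{stable}.}

For $1/2\le\mu\le2$, the operator $S_\mu$ is uniformly bounded on $H^s$. It maps
$\Sigma$ onto the set of rotated translates of $S_\mu Q$, and
$\|S_\mu Q-Q\|_{H^1}\lesssim|\mu-1|$. Therefore
\begin{equation}\label{dilate}
\dist_{H^s}(S_\mu f,\Sigma)\lesssim\dist_{H^s}(f,\Sigma)+|\mu-1|.
\end{equation}
Let $\sigma:=\dist_{H^s}(u_0,\Sigma)\le\sigma_0$. Then
$\bigl|\|u_0\|_2-\sqrt2\bigr|\le\sigma$, so $\lambda=1+O(\sigma)$, and
$1/2\le\lambda\le2$ if $\sigma_0$ is small. Applying \eqref{dilate} with
$\mu=1/\lambda$, then Theorem \ref{main}, then \eqref{dilate} with
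$\mu=\lambda$, we find
\[
\dist_{H^s}(u(t),\Sigma)
\lesssim\dist_{H^s}(U(\lambda^{-2}t),\Sigma)+\sigma
\lesssim\dist_{H^s}(U(0),\Sigma)+\sigma\lesssim\sigma.
\]
This is \eqref{stab}. \qed

\end{document}
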